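\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fX}{\mathfrak X}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title[$K$-groups determine the Dedekind zeta function]
{The $K$-groups of a ring of integers determine the Dedekind zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $C$ be a smooth, projective, geometrically connected curve over $\F_q$, and write its zeta function as
\[
\zeta_C(s)=\frac{P(q^{-s})}{(1-q^{-s})(1-q^{1-s})},\qquad P(T)\in\Z[T].
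\]
The computation of the algebraic $K$-groups of $C$ (see \cite[\S5.5]{We}), combined with Weil's description of $P(T)$ by the Frobenius of the Jacobian, gives
\[
\#K_1(C)=(q-1)^2,\qquad \#K_{2m}(C)=P(q^m)\quad(m\ge1).
\]
So the $K$-groups of $C$, regarded merely as abstract abelian groups, determine $\zeta_C(s)$.

Does the same hold for the ring of integers $\cO_k$ of a number field $k$? In the opposite direction, Komatsu proved that if $\zeta_{k_1}(s)=\zeta_{k_2}(s)$, then the $K$-groups of $\cO_{k_1}$ and $\cO_{k_2}$ agree away from a finite set of primes. Komiya \cite{Ko} has recently refined this result, and calls two fields with the latter property \emph{almost $K$-equivalent}. The question itself has an affirmative answer for totally real fields. For such a field, Wiles' theorem expresses $\zeta_k(1-i)$, for even $i\ge2$, as $\pm\#K_{2i-2}(\cO_k)/\#K_{2i-1}(\cO_k)$ up to a power of $2$, and $\zeta_k(s)$ can be recovered from the valuations of these rational numbers; see Oh \cite{Oh} and \cite[\S4]{Ko}. If $k$ has a complex place, however, $\zeta_k(s)$ vanishes at every negative integer and its leading coefficients involve Borel regulators, so this method does not apply. As far as we know, the question has remained open for such fields.

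We answer it for all number fields. Put $\rk_pM:=\dim_{\F_p}M/pM$ for an abelian group $M$. ``Almost all'' means all but finitely many.

\begin{thm}\label{main}
For any number fields $k_1$ and $k_2$, the following are equivalent.
\begin{enumerate}
\item $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.
\item For almost all primes $p$, we have $K_n(\cO_{k_1})\otimes\Z_p\simeq K_n(\cO_{k_2})\otimes\Z_p$ for every $n\ge1$.
\item $\rk_pK_{2p-2}(\cO_{k_1})=\rk_pK_{2p-2}(\cO_{k_2})$ for all $p$ in a set of primes of Dirichlet density one.
\end{enumerate}
\end{thm}

Thus almost $K$-equivalence is the same as arithmetic equivalence. We shall also see that the $K$-groups of a ring of $S$-integers determine its zeta function, and that the homology of $SL(\cO_k)$ determines $\zeta_k(s)$ (Corollaries \ref{sint} and \ref{hom}).

For a curve, the orders of the $K$-groups were enough. For number fields we prove this under the Gross--Kuz'min conjecture, recalled in Section 3, and unconditionally in a special case.

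\begin{thm}\label{orders}
Let $k_1$ and $k_2$ be number fields. Suppose that, for almost all primes $p$,
\[
\ord_p\#K_{2m}(\cO_{k_1})=\ord_p\#K_{2m}(\cO_{k_2})\quad\text{for every }m\ge1.
\]
\begin{enumerate}
\item If the Gross--Kuz'min conjecture holds for $k_1$ and $k_2$ at a set of primes of Dirichlet density one, then $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.
\item If $k_1$ and $k_2$ have the same degree $d$ and the Galois closure of $k_1/\Q$ has group $S_d$, then $k_1\simeq k_2$.
\end{enumerate}
\end{thm}

The Gross--Kuz'min conjecture follows from the algebraic independence of $p$-adic logarithms of algebraic numbers \cite{Ja}, of which OpenAI has announced a proof (see \cite[Introduction]{Sh}). We have not verified that proof, and we keep the conjecture as a hypothesis. Theorem \ref{orders}(1) is our only conditional theorem.

There is a parallel question for Iwasawa modules. Oh \cite{Oh} showed that, for totally real $k$, the minus parts of the unramified Iwasawa modules of $k(\mu_{p^\infty})$ for almost all $p$ determine $\zeta_k(s)$. With the $p$-ramified module we can treat every number field. For an odd prime $p$ unramified in $k$, let $\fX_k(p)$ be the Galois group of the maximal abelian pro-$p$ extension of $k(\mu_{p^\infty})$ unramified outside $p$. The cyclotomic character identifies $\Gal(k(\mu_{p^\infty})/k)$ with $\Z_p^\times$, so $\fX_k(p)$ is a module over $\Lambda_p:=\Z_p[[\Z_p^\times]]$.

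\begin{thm}\label{iw}
For any number fields $k_1$ and $k_2$, the following are equivalent.
\begin{enumerate}
\item $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.
\item $\fX_{k_1}(p)\simeq\fX_{k_2}(p)$ as $\Lambda_p$-modules for almost all $p$.
\item $\fX_{k_1}(p)\otimes_{\Z_p}\Q_p\simeq\fX_{k_2}(p)\otimes_{\Z_p}\Q_p$ as $\Lambda_p$-modules for all $p$ in a set of primes of Dirichlet density one.
\end{enumerate}
\end{thm}

The proofs are short and use no special values. Stuart and Perlis \cite{SP} showed that $\zeta_k(s)$ is determined by the numbers $g_k(p)$ of primes of $k$ above the rational primes $p$. The technique of reading these numbers off a Galois module and then applying their theorem is used by Ozaki \cite{Oz}, who fixes $p$ and counts the primes above $l\ne p$ in the unramified Iwasawa module of $k(\mu_\infty)$. Here $p$ varies, and we count the primes above $p$ itself. This is possible because the Tate twists $\Z_p(p)$ and $\Z_p(1)$ agree modulo $p$, so that $K_{2p-2}(\cO_k)$ detects the Brauer group of $\cO_k[1/p]$. The cohomological computations involved are of a standard kind; the new point is that they suffice to recover the zeta function.

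\section{Proof of Theorem 1}
Throughout the paper, $N$ denotes the Galois closure of $k_1k_2/\Q$, and
\[
G:=\Gal(N/\Q),\qquad H_i:=\Gal(N/k_i),\qquad V_i:=\Q[G/H_i]\qquad(i=1,2).
\]
Recall that $\zeta_{k_1}(s)=\zeta_{k_2}(s)$ if and only if $V_1\simeq V_2$ as $\Q[G]$-modules \cite[Theorem 1]{Pe}. If $p$ is unramified in $N$ and $D\subseteq G$ is the decomposition group of a prime above $p$, then
\begin{equation}\label{orbits}
g_{k_i}(p)=\#(D\backslash G/H_i)=\dim_\Q V_i^D.
\end{equation}

We use the following facts from $K$-theory, for which we refer to \cite{We}, in particular to Theorems 7 and 70 there. Cohomology of a ring means \'etale cohomology.

\begin{thm}[Quillen, Borel, Soul\'e, Rost--Voevodsky]\label{known}
Let $k$ be a number field with $r_1$ real and $r_2$ complex places. Let $R$ be its ring of $S$-integers for a finite, possibly empty, set $S$ of finite primes, and write $q_v$ for the norm of a prime $v$.
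\begin{enumerate}
\item The groups $K_n(R)$ are finitely generated, and $K_n(R)\to K_n(k)$ is injective for $n\ge1$. For $m\ge1$ the group $K_{2m}(R)$ is finite, of order
\[
\#K_{2m}(\cO_k)\prod_{v\in S}(q_v^m-1).
\]
\item For an odd prime $p$ and $j\ge2$,
\begin{align*}
K_{2j-2}(R)\otimes\Z_p&\simeq H^2(R[1/p],\Z_p(j)),\\
K_{2j-1}(R)\otimes\Z_p&\simeq H^1(R[1/p],\Z_p(j)).
\end{align*}
The torsion subgroup of the latter is isomorphic to $H^0(k,\Q_p/\Z_p(j))$, and its rank is $r_1+r_2$ when $j$ is odd.
\end{enumerate}
\end{thm}

The cohomology groups of $R[1/p]$ with coefficients in $\Z/p^a(j)$ are finite. They coincide with those of the Galois group of the maximal extension of $k$ unramified outside $S$, $p$ and $\infty$, and for odd $p$ this group has $p$-cohomological dimension at most $2$ (\cite[II, \S2]{Mi}, \cite[(8.3.18)]{NSW}).

Our first proposition is a rank formula of the type proved by Tate \cite{Ta} for $K_2$; see \cite{Os} for formulas of this type in higher degrees. In the degrees we consider, no roots of unity have to be adjoined to $k$.

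\begin{prop}\label{rank}
Let $R$ be as in Theorem \ref{known}, let $p$ be an odd prime, and let $m$ be a positive multiple of $p-1$. Suppose that $p$ does not divide the class number of $k$ and lies below no prime of $S$. Then
\[
\rk_pK_{2m}(R)=g_k(p)+\#S-1.
\]
\end{prop}
\noindent{\bf Proof.}\ \
Put $R':=R[1/p]$ and $t:=g_k(p)+\#S$. Since $H^3(R',\Z_p(m+1))=0$, Theorem \ref{known}(2) gives
\[
K_{2m}(R)/p\simeq H^2(R',\Z_p(m+1))/p\simeq H^2(R',\mu_p^{\otimes(m+1)}).
\]
The mod $p$ cyclotomic character has order dividing $m$, so $\mu_p^{\otimes(m+1)}\simeq\mu_p$. The Kummer sequence yields an exact sequence
\[
0\longrightarrow\Pic(R')/p\longrightarrow H^2(R',\mu_p)\longrightarrow\Br(R')[p]\longrightarrow0.
\]
The first term vanishes, because $\Pic(R')$ is a quotient of the class group of $k$. By class field theory, the local invariants identify $\Br(R')$ with the kernel of the sum map
\begin{equation}\label{br}
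(\Q/\Z)^t\oplus(\tfrac12\Z/\Z)^{r_1}\longrightarrow\Q/\Z.
\end{equation}
As $p$ is odd, $\Br(R')[p]\simeq(\Z/p)^{t-1}$.
\hfill$\Box$

\medskip
Next we state the theorem of Stuart and Perlis \cite{SP} in its representation-theoretic form, and recall the proof.

\begin{lem}\label{sp}
Let $W_1$ and $W_2$ be finite-dimensional $\Q[G]$-modules such that $\dim W_1^D=\dim W_2^D$ for every cyclic subgroup $D\subseteq G$. Then $W_1\simeq W_2$.
\end{lem}
\noindent{\bf Proof.}\ \
Let $\theta$ be the difference of the two characters. Being rational valued, it takes the same value $\theta(D)$ at all generators of a cyclic subgroup $D$. The hypothesis says that
\[
0=\sum_{\sigma\in D}\theta(\sigma)=\sum_{D'\subseteq D}\varphi(\#D')\,\theta(D'),
\]
where $D'$ runs over the subgroups of $D$ and $\varphi$ is Euler's function. Induction on $\#D$ gives $\theta(D)=0$ for all $D$. Hence $\theta=0$.
\hfill$\Box$

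\medskip
Call a finite set $\mathcal P$ of primes \emph{sufficient} if it satisfies the following two conditions.
\begin{itemize}
\item Its members are odd, unramified in $N$, and prime to the class numbers of $k_1$ and $k_2$.
\item Every cyclic subgroup of $G$ is the decomposition group of a prime of $N$ above some member of $\mathcal P$.
\end{itemize}
By the Chebotarev density theorem, every set of primes of Dirichlet density one contains a sufficient set.

\begin{prop}\label{finite}
Let $\mathcal P$ be a sufficient set. Suppose that for each $p\in\mathcal P$ there is a positive multiple $m_p$ of $p-1$ with
\[
\rk_pK_{2m_p}(\cO_{k_1})=\rk_pK_{2m_p}(\cO_{k_2}).
\]
Then $\zeta_{k_1}(s)=\zeta_{k_2}(s)$. In particular, this follows from a single isomorphism $K_{2m}(\cO_{k_1})\simeq K_{2m}(\cO_{k_2})$, if $m>0$ is divisible by $p-1$ for all $p\in\mathcal P$.
\end{prop}
\noindent{\bf Proof.}\ \
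Proposition \ref{rank} with $S=\emptyset$ gives $g_{k_1}(p)=g_{k_2}(p)$ for $p\in\mathcal P$. By \eqref{orbits}, $\dim V_1^D=\dim V_2^D$ for every cyclic subgroup $D$. So $V_1\simeq V_2$ by Lemma \ref{sp}.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}\ \
Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{finite}.

That (1) implies (2) is Komatsu's theorem (see \cite{Ko}); we include the argument. Assume (1), and let $p\nmid\#G$. Every $\Z_p[G]$-lattice is then projective, hence determined by its character, so
\begin{equation}\label{lattice}
\Z_p[G/H_1]\simeq\Z_p[G/H_2].
\end{equation}
Let $n\ge1$ and $M:=K_n(\cO_N)\otimes\Z_p$. The two composites of the natural map $K_n(k_i)\to K_n(N)$ with the transfer are $\#H_i$ and $\sum_{h\in H_i}h$. Both maps preserve the subgroups $K_n(\cO_{k_i})$ and $K_n(\cO_N)$. Therefore
\[
K_n(\cO_{k_i})\otimes\Z_p\simeq M^{H_i}\simeq\Hom_{\Z_p[G]}(\Z_p[G/H_i],M),
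\]
and (2) follows from \eqref{lattice}.
\hfill$\Box$

\medskip
The rest of this section is devoted to three consequences.

\begin{cor}
Suppose that $K_{2m}(\cO_{k_1})\simeq K_{2m}(\cO_{k_2})$ for all large $m$. Then $k_1$ and $k_2$ have the same degree, discriminant and Galois closure. In particular, $k_1=k_2$ if $k_1/\Q$ is Galois, and only finitely many number fields share a given sequence of $K$-groups.
\end{cor}
\noindent{\bf Proof.}\ \
By Theorem \ref{main} the zeta functions are equal, and the zeta function determines the three invariants \cite[Theorem 1]{Pe}.
\hfill$\Box$

\medskip
For the ring $R$ of $S$-integers of $k$, put $\zeta_R(s):=\zeta_k(s)\prod_{v\in S}(1-q_v^{-s})$.

\begin{cor}\label{sint}
Let $R_i$ be the ring of $S_i$-integers of $k_i$, with $S_i$ finite $(i=1,2)$. If $K_{2m}(R_1)\simeq K_{2m}(R_2)$ for all $m\ge1$, then $\zeta_{R_1}(s)=\zeta_{R_2}(s)$.
\end{cor}
\noindent{\bf Proof.}\ \
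Put $W_i:=V_i\oplus\Q^{\#S_i}$, with trivial action on the second summand. Proposition \ref{rank}, \eqref{orbits} and the Chebotarev density theorem show that $W_1$ and $W_2$ satisfy the hypothesis of Lemma \ref{sp}. So $W_1\simeq W_2$. Comparing $G$-invariants gives $\#S_1=\#S_2$. Hence $V_1\simeq V_2$, that is, $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.

It remains to show that the multisets $\{q_v\}_{v\in S_1}$ and $\{q_v\}_{v\in S_2}$ coincide. Put $u_i(m):=\prod_{v\in S_i}(q_v^m-1)$. By Theorems \ref{main} and \ref{known}(1), there is a finite set of primes $\Sigma$ such that $\ord_pu_1(m)=\ord_pu_2(m)$ for all $p\notin\Sigma$ and all $m$. On the other hand, $\ord_p(q^m-1)=\ord_p(q-1)$ for every integer $q\ge2$ when $m$ is prime to $p(p-1)$. Applying this to $p\in\Sigma$, we see that $u_1(m)/u_2(m)$ equals a constant $c$ for all large primes $m$.

Letting $m\to\infty$ gives first $\prod_{v\in S_1}q_v=\prod_{v\in S_2}q_v$ and then $c=1$. Thus
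\[
\sum_{v\in S_1}\log(1-q_v^{-m})-\sum_{v\in S_2}\log(1-q_v^{-m})=0
\]
for all large primes $m$. If $q$ were the least integer occurring with different multiplicities in the two multisets, the left-hand side would be asymptotic to a nonzero multiple of $q^{-m}$, which is impossible.
\hfill$\Box$

\medskip
By Borel's theorem, the rational homology of $SL(\cO_k)=\bigcup_nSL_n(\cO_k)$ depends only on $r_1$ and $r_2$. The homology with finite coefficients contains much more.

\begin{cor}\label{hom}
Suppose that, for almost all primes $p$,
\[
\dim H_j(SL(\cO_{k_1}),\F_p)=\dim H_j(SL(\cO_{k_2}),\F_p)\qquad(0\le j\le2p-2).
\]
Then $\zeta_{k_1}(s)=\zeta_{k_2}(s)$.
\end{cor}
\noindent{\bf Proof.}\ \
Let $k$ be a number field and $p$ an odd prime not dividing its class number. By Theorem \ref{main}, it is enough to recover $\rk_pK_{2p-2}(\cO_k)$ from the numbers $b_j:=\dim H_j(SL(\cO_k),\F_p)$, $j\le2p-2$.

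Since $SK_1(\cO_k)=0$ by the Bass--Milnor--Serre theorem, $B:=BSL(\cO_k)^+$ is the infinite loop space of the $1$-connected cover $E$ of the $K$-theory spectrum of $\cO_k$. It has the homology of $SL(\cO_k)$, and its homotopy groups are $\pi_1=0$ and $\pi_n=K_n(\cO_k)$ for $n\ge2$.

The stable homotopy groups of spheres vanish $p$-locally in degrees $1,\dots,2p-4$. So the Hurewicz map $E\to H\Z\wedge E$ is a $p$-local isomorphism on homotopy groups in degrees at most $2p-2$. Its target is a product of Eilenberg--MacLane spectra. Hence, in degrees at most $2p-2$, the space $B$ has the same mod $p$ cohomology as $\prod_{n=2}^{2p-2}K(\pi_n,n)$.

By Cartan's computation, $H^*(K(\pi_n,n),\F_p)$ is a free graded-commutative algebra. Below degree $n+2p-2$ it has $\rk_p\pi_n$ generators of degree $n$, $\dim\pi_n[p]$ generators of degree $n+1$, and no others. Putting $c_n:=\rk_p\pi_n+\dim\pi_{n-1}[p]$ for $n\ge2$, we obtain
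\[
\sum_jb_jT^j\equiv\prod_{n\ \mathrm{odd}}(1+T^n)^{c_n}\prod_{n\ \mathrm{even}}(1-T^n)^{-c_n}\pmod{T^{2p-1}}.
\]
This congruence determines $c_2,\dots,c_{2p-2}$ successively. By Theorem \ref{known}(2), $K_{2p-3}(\cO_k)[p]\simeq H^0(k,\mu_p^{\otimes(p-1)})\simeq\Z/p$. Therefore $\rk_pK_{2p-2}(\cO_k)=c_{2p-2}-1$.
\hfill$\Box$

\section{Proof of Theorem 2}
Let $k$ be a number field and $p$ an odd prime unramified in $k$. Let $k^{(n)}$ be the $n$-th layer of the cyclotomic $\Z_p$-extension of $k$, let $\Gamma$ be the Galois group of this $\Z_p$-extension, and put
\[
R_n:=\cO_{k^{(n)}}[1/p],\qquad X':=\varprojlim_n\Pic(R_n)\otimes\Z_p,
\]
where the transition maps are the norms. The \emph{Gross--Kuz'min conjecture} for $k$ at $p$ asserts that the module of coinvariants $X'_\Gamma$ is finite; see \cite{Ma} for equivalent forms and known cases. For $a\ge0$, put
\[
\nu_k(p,a):=\ord_p\#K_{2(p-1)p^a}(\cO_k).
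\]
We compute this by the usual descent from the cyclotomic tower (cf.\ \cite{Sc}).

\begin{prop}\label{growth}
With the notation above, the following hold.
\begin{enumerate}
\item $\nu_k(p,a)\ge(a+1)(g_k(p)-1)$ for all $a\ge0$.
\item If $X'_\Gamma$ is finite, then for all large $a$,
\[
\nu_k(p,a)=(a+1)(g_k(p)-1)+\ord_p\#X'_\Gamma.
\]
\item The sequence $(\nu_k(p,a))_{a\ge0}$ is bounded if and only if $g_k(p)=1$.
\end{enumerate}
\end{prop}
\noindent{\bf Proof.}\ \
Put $g:=g_k(p)$. Since $p$ is unramified in $k$, each prime above $p$ is totally ramified in $k^{(n)}/k$. Moreover the pro-$p$ part $\kappa$ of the cyclotomic character maps $\Gamma$ isomorphically onto $1+p\Z_p$. The Kummer sequence and \eqref{br} give exact sequences
\begin{equation}\label{level}
0\to\Pic(R_n)\otimes\Z_p\to H^2(R_n,\Z_p(1))\to\ker(\Z_p^g\overset{\mathrm{sum}}{\to}\Z_p)\to0.
\end{equation}
Corestriction induces the norm on the first term and preserves local invariants. So $Y:=\varprojlim_nH^2(R_n,\Z_p(1))$ lies in an exact sequence
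\begin{equation}\label{limit}
0\longrightarrow X'\longrightarrow Y\longrightarrow\Z_p^{g-1}\longrightarrow0,
\end{equation}
in which $\Gamma$ acts trivially on $\Z_p^{g-1}$.

Let $m\ge0$ be a multiple of $p-1$, so that the Galois action on $\Z_p(m)$ is through the character $\kappa^m$ of $\Gamma$. As the cohomological dimension is at most $2$, corestriction gives isomorphisms
\[
H^2(R_n,\Z/p^b(m+1))_\Gamma\simeq H^2(R_0,\Z/p^b(m+1))
\]
for all $n$ and $b$ \cite[(3.3.11)]{NSW}. For $n\ge b$ we have $H^2(R_n,\Z/p^b(m+1))=H^2(R_n,\Z/p^b(1))(m)$. Fix a topological generator $\gamma$ of $\Gamma$ and put $u:=\kappa(\gamma)^{-m}$. Passing to the limit over $n$ and $b$, we get
\begin{equation}\label{descent}
H^2(R_0,\Z_p(m+1))\simeq Y(m)_\Gamma\simeq Y/(\gamma-u)Y.
\end{equation}

Now take $m=(p-1)p^a$. Then $\ord_p(u-1)=a+1$, so $\gamma-u$ is injective on $\Z_p^{g-1}$. Put $Q_a:=X'/(\gamma-u)X'$. The snake lemma applied to \eqref{limit}, together with \eqref{descent} and Theorem \ref{known}(2), gives an exact sequence of finite groups
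\[
0\longrightarrow Q_a\longrightarrow K_{2m}(\cO_k)\otimes\Z_p\longrightarrow(\Z/p^{a+1})^{g-1}\longrightarrow0.
\]
This proves (1).

Suppose that $X'_\Gamma$ is finite, and take $a$ so large that $p^aX'_\Gamma=0$. Since $u\equiv1\pmod{p^{a+1}}$, we have
\[
Q_a/p^{a+1}Q_a\simeq X'_\Gamma/p^{a+1}X'_\Gamma=X'_\Gamma.
\]
This group is killed by $p^a$, so $p^aQ_a=p^{a+1}Q_a$. As $Q_a$ is a finite $p$-group, it follows that $p^aQ_a=0$ and $Q_a\simeq X'_\Gamma$. This proves (2).

If $g>1$, the sequence is unbounded by (1). If $g=1$, then $X'=Y$ by \eqref{limit}. So \eqref{descent} with $m=0$ and \eqref{level} with $n=0$ show that $X'_\Gamma\simeq\Pic(R_0)\otimes\Z_p$, which is finite. The sequence is then bounded by (2).
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{orders}.}\ \
(1) By Proposition \ref{growth}(2), for $p$ in a set of density one we have
\[
g_{k_1}(p)-1=\lim_{a\to\infty}\frac{\nu_{k_1}(p,a)}{a}=\lim_{a\to\infty}\frac{\nu_{k_2}(p,a)}{a}=g_{k_2}(p)-1.
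\]
The Chebotarev density theorem, \eqref{orbits} and Lemma \ref{sp} now give $V_1\simeq V_2$.

(2) We may assume $d\ge2$. Let $f_i:G\to S_d$ be given by the action on $G/H_i$. Then $f_1$ is surjective. By Proposition \ref{growth}(3), for almost all $p$ we have $g_{k_1}(p)=1$ if and only if $g_{k_2}(p)=1$. By the Chebotarev density theorem, for every $\sigma\in G$,
\begin{equation}\label{cycle}
f_1(\sigma)\text{ is a $d$-cycle}\iff f_2(\sigma)\text{ is a $d$-cycle}.
\end{equation}

Consider the normal subgroup $Z:=f_1(\ker f_2)$ of $S_d$, and let $c\in S_d$ be a $d$-cycle. By \eqref{cycle}, every element of $cZ$ is a $d$-cycle. If $Z\ne1$, then $Z$ is transitive, being a nontrivial normal subgroup of a primitive group. Some element of $cZ$ would then have a fixed point, a contradiction. Hence $Z=1$, and $f_1$ factors through $f_2(G)$.

Comparing orders, we find that $f_2$ is surjective and $f_1=\alpha\circ f_2$ for an automorphism $\alpha$ of $S_d$. By \eqref{cycle}, $\alpha$ preserves the class of $d$-cycles. Outer automorphisms exist only for $d=6$, and they send $6$-cycles to elements of cycle type $(3,2,1)$. So $\alpha$ is inner. Thus $G/H_1\simeq G/H_2$ as $G$-sets, which means $k_1\simeq k_2$.
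\hfill$\Box$

\section{Proof of Theorem 3}
Let $k$ be a number field and $p$ an odd prime unramified in $k$. For an integer $j$, put
\[
\rho_k(p,j):=\dim_{\Q_p}\Hom_{\Lambda_p}\bigl(\fX_k(p)\otimes_{\Z_p}\Q_p,\ \Q_p(j)\bigr).
\]

\begin{prop}\label{count}
We have $g_k(p)=\rho_k(p,1)-\rho_k(p,3)+1$.
\end{prop}
\noindent{\bf Proof.}\ \
Let $j$ be odd. The element $-1\in\Z_p^\times$ acts on $\Z/p^b(j)$ as $-1$. Since $p$ is odd, all cohomology groups of $\Z_p^\times$ with coefficients in $\Z/p^b(j)$ vanish. The inflation-restriction sequence therefore gives
\[
H^1(\cO_k[1/p],\Z/p^b(j))\simeq\Hom_{\Lambda_p}(\fX_k(p),\Z/p^b(j)).
\]
The module $\fX_k(p)$ is finitely generated over $\Lambda_p$ \cite[XI, \S3]{NSW}. Passing to the limit over $b$, we conclude that $\rho_k(p,j)$ is the $\Z_p$-rank of $H^1(\cO_k[1/p],\Z_p(j))$.

For $j=3$ this rank is $r_1+r_2$, by Theorem \ref{known}(2). For $j=1$, Kummer theory and the finiteness of the class group give
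\[
H^1(\cO_k[1/p],\Z_p(1))\simeq\cO_k[1/p]^\times\otimes\Z_p,
\]
which has rank $r_1+r_2+g_k(p)-1$ by Dirichlet's theorem.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{iw}.}\ \
Clearly (2) implies (3). If (3) holds, then $g_{k_1}(p)=g_{k_2}(p)$ on a set of density one by Proposition \ref{count}. So (1) follows from the Chebotarev density theorem, \eqref{orbits} and Lemma \ref{sp}.

Assume (1), and let $p\nmid2\#G$ be unramified in $N$. Then $\Gal(N(\mu_{p^\infty})/\Q)=G\times\Z_p^\times$ acts on $\fX_N(p)$. Since $p\nmid\#H_i$, restriction identifies the $\Q_p/\Z_p$-valued characters of the absolute Galois group of $k_i(\mu_{p^\infty})$ with the $H_i$-invariant characters of that of $N(\mu_{p^\infty})$. The ramification indices in $N(\mu_{p^\infty})/k_i(\mu_{p^\infty})$ are prime to $p$, so such a character is unramified outside $p$ if and only if its restriction is. Dually, we obtain isomorphisms of $\Lambda_p$-modules
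\[
\fX_{k_i}(p)\simeq\fX_N(p)_{H_i}\simeq\fX_N(p)\otimes_{\Z_p[G]}\Z_p[G/H_i],
\]
where $\sigma\in G$ acts on the right of $\fX_N(p)$ as $\sigma^{-1}$. As in \cite[Lemma 3]{Oz}, the isomorphism \eqref{lattice} induces an isomorphism between the right-hand sides for $i=1,2$, which is $\Lambda_p$-linear because the actions of $G$ and $\Z_p^\times$ commute. This proves (2).
\hfill$\Box$

\medskip
\noindent{\bf Example.}\ \
The fields $k_1=\Q(\sqrt[3]2)$ and $k_2=\Q(\sqrt[3]3)$ have class number one, and their zeta functions vanish at all negative integers. Modulo $31$ we have $2\equiv4^3$ and $3^{10}\equiv25$. So $31$ splits completely in $k_1$ and is inert in $k_2$. By Proposition \ref{rank},
\[
K_{60}(\cO_{k_1})/31\simeq(\Z/31)^2,\qquad K_{60}(\cO_{k_2})/31=0.
\]

On the other hand, Komiya \cite{Ko} has shown that there are infinitely many pairs of non-isomorphic number fields whose rings of integers have isomorphic $K$-groups in every degree. So in Theorem \ref{main} the equality of zeta functions cannot be improved to an isomorphism of fields, even if all the $K$-groups are assumed to be isomorphic.

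\end{document}
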